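\documentclass{article}
\usepackage{amssymb,mathrsfs,amsmath,amsthm}

\newcommand{\piqtopx}{\pi_{1}^{qtop}(X,x_0)}
\newcommand{\pionex}{\pi_{1}(X,x_0)}
\newcommand{\shape}{\check{\pi}_{1}(X,x_0)}
\newcommand{\scru}{\mathscr{U}}
\newcommand{\scrv}{\mathscr{V}}
\newcommand{\spu}{\pi^{s}(\mathscr{U},x_0)}
\newcommand{\spx}{\pi^{s}(X,x_0)}
\newcommand{\nervev}{|N(\mathscr{V})|}
\newcommand{\loopsv}{\Omega(|N(\mathscr{V})|,V_0)}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ui}{[0,1]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On shape injectivity and selections along loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brazas and Fabel proved that a locally path connected, paracompact Hausdorff space is $\pi_1$-shape injective if and only if its Spanier group is trivial, and if and only if its quasitopological fundamental group is invariantly separated. We give a short proof from the definitions. A canonical map to the nerve of a suitable cover has a set-valued left inverse, and selecting from this inverse along loops defines a locally constant function on the loop space of the nerve. This one function links the Spanier group both to shape and to the quotient topology. Covering spaces, simplicial approximation and edge-path groups are not used.
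\end{abstract}

\section{Introduction}

When a space $X$ is locally complicated, one may try to tell elements of $\pionex$ apart by mapping $X$ to polyhedra, by factoring out small loops, or by using the quotient topology that $\pionex$ receives from the loop space. The main theorem of Brazas and Fabel in \cite{BFq} says that these three methods succeed for the same spaces. As in that paper, $X$ is path connected and normal subgroups are called \textit{invariant}.

\medskip
\noindent\textbf{Theorem} \cite[Section 3.2]{BFq}\textbf{.} \textit{For a locally path connected, paracompact Hausdorff space $X$, the following conditions are equivalent:
\begin{enumerate}
\item $X$ is $\pi_1$-shape injective,
\item the Spanier group $\spx$ is trivial,
\item $\piqtopx$ is invariantly separated.
\end{enumerate}}

The work lies in proving two facts about the Spanier group $\spu$ of an open cover: it contains the kernel of the homomorphism induced by a canonical map to some nerve, and it is open. In \cite{BFq}, the comparison with nerves is quoted from \cite{BFthick}, where it rests on an exact sequence for thick Spanier groups. Openness is deduced from Spanier's existence theorem for covering spaces \cite{Spanier} and a result on semicoverings \cite{Brazsemi}.

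Other proofs of each fact are available. The shortest one we know of the first is due to Conner and Pave\v{s}i\'c \cite[Lemmas 3.3 and 3.4]{CP}. They map the $1$-skeleton of the nerve back into $X$, use the presentation of the fundamental group of the nerve by edges and triangles, and treat the triangles by a method of Cannon and Conner \cite[Theorem 7.3]{CC}. Aceti and Brazas \cite{AB} obtain a version in all dimensions by subdividing a null-homotopy and extending over skeleta. One can also build a covering space, check that it is an overlay, and descend it to the nerve by a theorem of Dydak \cite{Dydak}. Openness has a separate direct proof, due to Torabi, Pakdaman and Mashayekhy \cite[Section 3]{TPM}.

We obtain both facts from one construction. A point $z$ of the nerve is a convex combination of finitely many open sets of $X$; let $C(z)$ be their union. Given a loop $\omega$ in the nerve, consider the loops $\alpha$ in $X$ with $\alpha(t)\in C(\omega(t))$ for all $t$. For a suitable cover, we check the following.
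\begin{enumerate}
\item Lemma \ref{existence}: Such a loop $\alpha$ exists.
\item Lemma \ref{uniqueness}: Its class is unique modulo $\spu$.
\item Lemma \ref{stability}: The same $\alpha$ works for every loop near $\omega$.
\end{enumerate}
Thus the coset of $[\alpha]$ is a locally constant function of $\omega$. Local constancy gives openness. Since a homotopy is a path in the loop space, it also gives homotopy invariance, and with it the statement about kernels. We need no description of the fundamental group of the nerve or of its topology, and no homotopy is ever subdivided. Paracompactness enters through two textbook facts, stated in Section 2.

Several ingredients are borrowed. The graph of $C$ is a version of the intermediate space in classical proofs of the nerve theorem (see \cite{Weil} and \cite[Section 4.G]{Hatcher}). Selections of set-valued maps are a classical tool \cite{Michael}, studied for maps with open graph in \cite{McClendon}. Running a path through a chain of cover elements, as in Lemma \ref{existence}, is standard (compare \cite{CC,CP}), and the two easy inclusions in Lemma \ref{easy} come from \cite{FZ07} and \cite{BFq,TPM}. Our contribution is the argument of Section 3, which replaces the nerve combinatorics and the separate proof of openness. The main theorem is deduced in Section 4.1. Section 4.2, which is independent of it, records the companion result of \cite{BFq} on the $T_1$ axiom.

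\section{The quotient topology, Spanier groups and shape}

Fix a path connected space $X$ and a point $x_0\in X$. We write $\alpha\cdot\beta$ for concatenation, $\alpha^{-}$ for the reverse of a path, and $c_x$ for a constant path. Path spaces and based loop spaces $\Omega(Y,y_0)$ carry the compact-open topology. In this topology, evaluation, composition with a fixed map, and concatenation with fixed paths are continuous, and a based homotopy of loops is a path in $\Omega(Y,y_0)$.

\begin{definition}
\emph{Giving $\pionex$ the quotient topology from $\Omega(X,x_0)$ produces the \textbf{quasitopological fundamental group} $\piqtopx$. It is \textbf{invariantly separated} if its open invariant subgroups have only the identity in common.}
\end{definition}

\begin{definition}
\emph{For an open cover $\scru$ of $X$, let $\spu$ be the subgroup of $\pionex$ generated by all classes $[\alpha\cdot\gamma\cdot\alpha^{-}]$, where $\alpha$ is a path from $x_0$ and $\gamma$ is a loop at $\alpha(1)$ lying in a member of $\scru$. Conjugation permutes these generators, so $\spu$ is invariant. The \textbf{Spanier group} is $\spx=\bigcap_{\scru}\spu$.}
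\end{definition}

Let $\scrv$ be a cover of $X$ by non-empty open sets, with a distinguished member $V_0$ containing $x_0$. Its nerve $\nervev$ has a simplex for each finite subfamily of $\scrv$ with a common point, and is based at the vertex $V_0$. For $z\in\nervev$, let $\sigma(z)\subseteq\scrv$ be the set of vertices at which $z$ has a positive barycentric coordinate. Then $\sigma(z)$ is finite and non-empty, and its members have a common point. The star
\[\St(V)=\{z\in\nervev \mid V\in\sigma(z)\}\]
is open and contracts linearly to the vertex $V$. A \textbf{canonical map} is a based map $p_{\scrv}:X\to\nervev$ such that $p_{\scrv}^{-1}(\St(V))\subseteq V$ for all $V\in\scrv$.

We use two standard properties of a paracompact Hausdorff space $X$ \cite[5.1.9 and 5.1.12]{Eng}.
\begin{enumerate}
\item[(P1)] Every open cover has a subordinate locally finite partition of unity.
\item[(P2)] Every open cover $\scru$ has an open \textbf{barycentric refinement}: an open cover $\scrv$ such that, for each $x\in X$, the members of $\scrv$ containing $x$ all lie in a single member of $\scru$.
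\end{enumerate}
Property (P1) supplies a canonical map for every $(\scrv,V_0)$: delete $x_0$ from the members other than $V_0$, and use a subordinate partition of unity as barycentric coordinates. The first shape group $\shape$ is the inverse limit, under refinement, of the groups $\pi_1(\nervev,V_0)$, and the homomorphisms $p_{\scrv\ast}$ are the coordinates of the natural homomorphism $\psi:\pionex\to\shape$ (see \cite{MS} or \cite[Section 2]{BFthick}). Using only locally finite covers, as in \cite{BFq}, gives the same $\psi$, because these covers are cofinal. All we need from this construction is that
\[\ker\psi=\bigcap_{(\scrv,V_0)}\ker p_{\scrv\ast}.\]

\begin{definition}
\emph{We call $X$ \textbf{$\pi_1$-shape injective} when $\ker\psi=1$.}
\end{definition}

\section{Selections along loops in the nerve}

In this section, $X$ is locally path connected and paracompact Hausdorff, $\scru$ is an open cover of $X$, and $H=\spu$.

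Take a barycentric refinement of $\scru$ and let $\scrv$ consist of the path components of its members. These are open, so $\scrv$ is a barycentric refinement of $\scru$ by path connected open sets. Choose $V_0\in\scrv$ containing $x_0$, and let $p=p_{\scrv}$. For $z\in\nervev$, set
\[C(z)=\bigcup_{V\in\sigma(z)}V\subseteq X.\]
This set-valued map has three properties.
\begin{enumerate}
\item[(a)] \textit{$C(z)$ is open, path connected, and contained in a member of $\scru$.} Indeed, the members of $\sigma(z)$ have a common point.
\item[(b)] \textit{$C(z)\subseteq C(z')$ for all $z'$ near $z$.} This holds on the open neighborhood $\bigcap_{V\in\sigma(z)}\St(V)$ of $z$.
\item[(c)] \textit{$x\in C(p(x))$ for all $x\in X$.} This holds because $p$ is canonical.
\end{enumerate}

\begin{definition}
\emph{A \textbf{selection along} a loop $\omega\in\loopsv$ is a loop $\alpha\in\Omega(X,x_0)$ with $\alpha(t)\in C(\omega(t))$ for all $t\in\ui$.}
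\end{definition}

\begin{lemma}\label{existence}
There is a selection along every $\omega\in\loopsv$.
\end{lemma}

\begin{proof}
Choose $0=t_0<\dots<t_n=1$ and $V_1,\dots,V_n\in\scrv$ with $\omega([t_{i-1},t_i])\subseteq\St(V_i)$. The base vertex lies in no star but its own, so $V_1=V_n=V_0$. For $0<i<n$, both $V_i$ and $V_{i+1}$ belong to $\sigma(\omega(t_i))$, so there is a point $x_i\in V_i\cap V_{i+1}$. Put $x_n=x_0$, and define $\alpha$ on $[t_{i-1},t_i]$ to be any path in $V_i$ from $x_{i-1}$ to $x_i$. On this interval, $\alpha(t)\in V_i\subseteq C(\omega(t))$.
\end{proof}

\begin{lemma}\label{uniqueness}
If $\alpha$ and $\beta$ are selections along $\omega$, then $H[\alpha]=H[\beta]$.
\end{lemma}

\begin{proof}
For $t\in\ui$, write $\alpha_t(u)=\alpha(tu)$ and $\beta_t(u)=\beta(tu)$. By (a), there is a path $\epsilon$ in $C(\omega(t))$ from $\alpha(t)$ to $\beta(t)$. The coset
\[g(t)=H[\alpha_t\cdot\epsilon\cdot\beta_t^{-}]\]
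does not depend on $\epsilon$: for another choice $\delta$, the two classes differ by the factor $[\alpha_t\cdot(\epsilon\cdot\delta^{-})\cdot\alpha_t^{-}]$, which is a generator of $H$ by (a).

Fix $t$ and $\epsilon$. By (a), (b) and continuity, there is an interval $J$, open in $\ui$ and containing $t$, such that
\[\alpha(s),\beta(s)\in C(\omega(t))\subseteq C(\omega(s))\quad\text{for all }s\in J.\]
For $s\in J$, let $\epsilon'$ follow $\alpha$ from time $s$ to time $t$, then $\epsilon$, then $\beta$ from time $t$ to time $s$. This path lies in $C(\omega(s))$, and $[\alpha_s\cdot\epsilon'\cdot\beta_s^{-}]=[\alpha_t\cdot\epsilon\cdot\beta_t^{-}]$. Hence $g(s)=g(t)$.

So $g$ is locally constant on $\ui$, and therefore constant. Taking $\epsilon=c_{x_0}$ at $t=0$ and $t=1$ gives $H=g(0)=g(1)=H[\alpha][\beta]^{-1}$.
\end{proof}

\begin{lemma}\label{stability}
A selection along $\omega$ is also a selection along every loop in some neighborhood of $\omega$.
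\end{lemma}

\begin{proof}
Let $\alpha$ be the selection. The graph $\{(z,x)\mid x\in C(z)\}=\bigcup_{V\in\scrv}\St(V)\times V$ is open in $\nervev\times X$. Hence $\{(\omega',t)\mid\alpha(t)\in C(\omega'(t))\}$ is open in $\loopsv\times\ui$. It contains $\{\omega\}\times\ui$, so by compactness of $\ui$ it contains $O\times\ui$ for some neighborhood $O$ of $\omega$.
\end{proof}

\begin{proposition}\label{key}
The subgroup $H=\spu$ is open in $\piqtopx$ and contains $\ker p_{\ast}$.
\end{proposition}

\begin{proof}
For $\omega\in\loopsv$, put $F(\omega)=H[\alpha]$, where $\alpha$ is any selection along $\omega$. By Lemmas \ref{existence}--\ref{stability}, $F$ is well defined and locally constant. By (c), every $\alpha\in\Omega(X,x_0)$ is a selection along $p\circ\alpha$, so
\[F(p\circ\alpha)=H[\alpha].\]
It follows that $\alpha\mapsto H[\alpha]$ is locally constant on $\Omega(X,x_0)$. In particular $\{\alpha\mid[\alpha]\in H\}$ is open, which means that $H$ is open in $\piqtopx$.

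If $[\alpha]\in\ker p_{\ast}$, then a path in $\loopsv$ joins $p\circ\alpha$ to $p\circ c_{x_0}$. Since $F$ is constant along this path, $H[\alpha]=H[c_{x_0}]=H$.
\end{proof}

\section{Separation properties of $\piqtopx$}

\subsection{On invariantly separated groups}

It remains to supply the two easy inclusions in the other direction. The first is \cite[Proposition 4.8]{FZ07}. The second appears in \cite[Theorem 2.1]{TPM} and \cite[Section 3.2]{BFq}. We give their arguments.

\begin{lemma}\label{easy}
Let $X$ be locally path connected, and let $K$ be either $\ker p_{\scrv\ast}$ for a canonical map $p_{\scrv}$, or an open invariant subgroup of $\piqtopx$. Then $\spu\subseteq K$ for some open cover $\scru$.
\end{lemma}

\begin{proof}
In the first case, take $\scru=\{p_{\scrv}^{-1}(\St(V))\mid V\in\scrv\}$. Stars are contractible, so $p_{\scrv\ast}$ kills every generator of $\spu$.

In the second case, choose for each $x\in X$ a path $\eta$ from $x_0$ to $x$. The map $\Omega(X,x)\to\piqtopx$, $\lambda\mapsto[\eta\cdot\lambda\cdot\eta^{-}]$, is continuous and sends $c_x$ into the open set $K$. So $x$ has a path connected open neighborhood $U_x$ such that $[\eta\cdot\lambda\cdot\eta^{-}]\in K$ for all loops $\lambda$ in $U_x$ based at $x$. Take $\scru=\{U_x\mid x\in X\}$. Given a generator $[\alpha\cdot\gamma\cdot\alpha^{-}]$ with $\gamma$ in $U_x$, join $x$ to $\alpha(1)$ by a path $\epsilon$ in $U_x$. The generator is the conjugate of $[\eta\cdot(\epsilon\cdot\gamma\cdot\epsilon^{-})\cdot\eta^{-}]\in K$ by $[\alpha\cdot\epsilon^{-}\cdot\eta^{-}]$, so it lies in $K$.
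\end{proof}

\begin{theorem}\label{main}
Let $X$ be locally path connected and paracompact Hausdorff, and let $M$ be the intersection of the open invariant subgroups of $\piqtopx$. Then
\[\ker\psi=\spx=M.\]
In particular, the following conditions are equivalent:
\begin{enumerate}
\item $X$ is $\pi_1$-shape injective,
\item $\spx=1$,
\item $\piqtopx$ is invariantly separated.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{key}, each $\spu$ contains $\ker\psi$ and is an open invariant subgroup. Hence $\spx$ contains both $\ker\psi$ and $M$. By Lemma \ref{easy}, $\spx$ lies in every $\ker p_{\scrv\ast}$ and in every open invariant subgroup. Hence it is contained in both $\ker\psi$ and $M$. Conditions 1, 2 and 3 say, respectively, that $\ker\psi$, $\spx$ and $M$ are trivial.
\end{proof}

Metric spaces are paracompact Hausdorff, so Theorem \ref{main} covers all path connected, locally path connected metric spaces.

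\subsection{On the $T_1$ axiom}

The other equivalence announced in the abstract of \cite{BFq} concerns a property introduced in \cite{FRVZ}. Its original proof is already elementary. We include a condensed form of that proof for completeness and claim no new idea in it.

\begin{definition}
\emph{We call $X$ \textbf{homotopically path-Hausdorff} if the following holds whenever $\alpha,\beta$ are paths from $x_0$ to a common endpoint with $[\alpha\cdot\beta^{-}]\neq1$. There are $0=t_0<\dots<t_n=1$ and open sets $U_i\supseteq\alpha([t_{i-1},t_i])$ such that $[\gamma\cdot\beta^{-}]\neq 1$ for every path $\gamma$ satisfying
\begin{equation}\label{follows}
\gamma([t_{i-1},t_i])\subseteq U_i\quad(1\leq i\leq n),\qquad \gamma(t_i)=\alpha(t_i)\quad(0\leq i\leq n).
\end{equation}}
\end{definition}

\begin{theorem}\cite[Section 3.1]{BFq}
For locally path connected $X$, the group $\piqtopx$ is $T_1$ iff $X$ is homotopically path-Hausdorff.
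\end{theorem}

\begin{proof}
Suppose $\piqtopx$ is $T_1$ and $[\alpha\cdot\beta^{-}]\neq1$. Among paths $\gamma$ from $x_0$ to $\beta(1)$, the condition $[\gamma\cdot\beta^{-}]\neq1$ is open. It therefore holds on a basic neighborhood of $\alpha$, defined by conditions of the form $\gamma([t_{i-1},t_i])\subseteq U_i$.

Conversely, suppose $X$ is homotopically path-Hausdorff. Let $\alpha,\beta\in\Omega(X,x_0)$ be non-homotopic, and take $t_i$ and $U_i$ as in the definition. For $0<i<n$, let $W_i$ be the path component of $\alpha(t_i)$ in $U_i\cap U_{i+1}$. The loops $\delta$ with $\delta([t_{i-1},t_i])\subseteq U_i$ and $\delta(t_i)\in W_i$ form an open neighborhood of $\alpha$. Given such a $\delta$, insert at each $t_i$ with $0<i<n$ a detour in $W_i$ that goes to $\alpha(t_i)$ and returns the same way. After reparameterization, this is a loop $\gamma$ homotopic to $\delta$ and satisfying (\ref{follows}). Hence $[\delta]\neq[\beta]$. So the set of loops homotopic to $\beta$ is closed, that is, $[\beta]$ is a closed point of $\piqtopx$.
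\end{proof}

\end{document}
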